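\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\Lc}{\overline{L_c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{nntheorem}{Theorem}

\title{Limiting probabilities of first order sentences in sparse random\\
graphs and hypergraphs: a short proof by counting cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_c$ be the set of limiting probabilities of first order sentences in the random graph $G(n,c/n)$. Larrauri, M\"uller and Noy proved that its closure is a finite union of intervals, and that it is all of $[0,1]$ precisely when $c\ge c_0\approx0.93$. The known proofs determine the limit law of the union of the unicyclic components and then analyse the subsums of its atoms. We give a short proof that makes no use of unicyclic components. The intervals come from the Poisson law of short cycles, and the gap comes from an Ehrenfeucht--Fra\"iss\'e game on forests. The same proof works for $d$-uniform hypergraphs.
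\end{abstract}

\section{Introduction}

Let $G_n=G(n,c/n)$ be the random graph on $\{1,\dots,n\}$ whose edges appear independently with probability $p=c/n$, where $c>0$ is fixed. A first order (FO) sentence about graphs is built from equality and adjacency, using Boolean connectives and quantifiers over vertices. We write $G\models\phi$ if $\phi$ is true in $G$. The problem we discuss is meaningful because of the convergence law of Lynch \cite{lynch}.

\begin{nntheorem}
The limit $p_c(\phi)=\lim_{n\to\infty}\pr(G_n\models\phi)$ exists for all FO sentences $\phi$ and all $c>0$.
\end{nntheorem}

Let $L_c$ be the set of all the numbers $p_c(\phi)$, and let $\Lc$ be its closure. A \emph{gap} is a subinterval of $[0,1]$ of positive length that is disjoint from $\Lc$. Our purpose is to give a simple proof of the following result of Larrauri, M\"uller and Noy \cite{lmn}.

\begin{theorem}\label{th:main}
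Define $c_0\approx0.93$ as the root in $(0,1)$ of
\begin{equation}\label{eq:c0}
e^{c/2+c^2/4}\sqrt{1-c}=\frac12 .
\end{equation}
For all $c>0$, the set $\Lc$ consists of finitely many closed intervals. In addition:
\begin{enumerate}
\item if $c\ge c_0$, then $\Lc=[0,1]$;
\item if $0<c<c_0$, then there is a gap.
\end{enumerate}
\end{theorem}

\paragraph{Remark.}
Results of this kind go back to Heinig, M\"uller, Noy and Taraz \cite{hmnt}, who treated minor-closed classes. The proof in \cite{lmn} is based on the \emph{fragment} of $G_n$, the union of its unicyclic components. For $c<1$ it finds the limit law of the fragment, shows that the fragment decides every sentence, and identifies $\Lc$ with the set of subsums of the atoms of that law. It then sorts the atoms and checks a criterion of Kakeya by counting automorphisms of several families of unicyclic graphs. Larrauri and Perarnau \cite{lp} follow the same plan for graphs with given degrees, but estimate the atoms in classes, according to the number of cycles of each length.

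Two observations allow us to do without the fragment. First, forbidding all cycles with lengths in a finite set $A$ has limiting probability $\exp(-\sum_{k\in A}c^k/(2k))$. So Kakeya's criterion can be applied in the exponent, where it is immediate. Second, to prove that there are finitely many intervals we need not describe $\Lc$. It is enough to have one event of positive probability that can be subdivided at will, since every sentence can be modified on that event.

The remaining ingredients are not new. The lemmas of Section~\ref{sec:prelim} are classical, and Sections~\ref{sec:super} and~\ref{sec:gap} follow \cite{lmn}. Working with cycle counts is an idea of \cite{lp}. To the best of our recollection, so is the use of pairs of cycles together with the harmonic series, and we claim no novelty for that estimate in Section~\ref{sec:finite}.

\medskip
The argument also gives the hypergraph theorem of \cite{lmn}. Let $G_n^d$ be the random $d$-uniform hypergraph on $\{1,\dots,n\}$ whose edges appear independently with probability $p=c/n^{d-1}$. Sentences now use a symmetric $d$-ary edge relation. Their limiting probabilities again exist \cite[Proposition 6.4]{st}, and $L_c$ is defined as before.

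\begin{theorem}\label{th:hyper}
Fix $d\ge3$, and let $r_0\approx0.898$ be the root in $(0,1)$ of $e^{r/2}\sqrt{1-r}=1/2$. All the conclusions of Theorem~\ref{th:main} hold for $G_n^d$, with $c_0=(d-2)!\,r_0$.\footnote{This is the value given in the remark after Theorem 1.2 in the arXiv version of \cite{lmn}. The equation displayed in that theorem has a stray factor $2$ under the square root.}
\end{theorem}

Section~\ref{sec:prelim} collects the standard facts we need, with proofs. Theorem~\ref{th:main} is proved in Section~\ref{sec:main} and Theorem~\ref{th:hyper} in Section~\ref{sec:hyper}. Apart from the existence of the limits, we quote only textbook facts on the method of moments and on Ehrenfeucht--Fra\"iss\'e games.

\section{Preliminaries}\label{sec:prelim}

Write $(x)_a=x(x-1)\cdots(x-a+1)$. For $k\ge3$ let $X_k$ be the number of $k$-cycles in $G_n$, and put $\lambda_k=c^k/(2k)$. Note that ``$X_k=a$'' and ``$X_k\le a$'' are FO sentences for fixed $k$ and $a$. The two probabilistic lemmas below originate in the work of Erd\H{o}s and R\'enyi \cite{er}.

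\begin{lemma}\label{lem:cycles}
We have $\ex X_k\le\lambda_k$. For fixed $K$, the variables $X_3,\dots,X_K$ converge jointly in distribution to independent Poisson variables with means $\lambda_3,\dots,\lambda_K$.
\end{lemma}

\begin{proof}
First, $\ex X_k=(n)_kp^k/(2k)\le\lambda_k$. By the method of moments \cite[Theorem 1.23]{bollobas}, the convergence follows if $\ex\prod_k(X_k)_{a_k}\to\prod_k\lambda_k^{a_k}$ for all integers $a_3,\dots,a_K\ge0$. The product $\prod_k(X_k)_{a_k}$ counts lists of distinct cycles, $a_k$ of them of length $k$. With $v=\sum_kka_k$, the lists of vertex-disjoint cycles contribute $(n)_vp^v/\prod_k(2k)^{a_k}\to\prod_k\lambda_k^{a_k}$ to the expectation. In any other list, the union of the cycles has minimum degree at least $2$ and a vertex of degree at least $3$, so it has more edges than vertices. There are finitely many types of such unions, and each contributes $O(1/n)$.
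\end{proof}

For $0<c\le1$ let $f(c)=\sum_{k\ge3}\lambda_k$. This function increases strictly from $0$ to $f(1)=\infty$. Since $\sum_{k\ge1}c^k/(2k)=-\ln\sqrt{1-c}$, the left side of \eqref{eq:c0} is $e^{-f(c)}$, and $f(3/4)<\ln2$. Hence
\begin{equation}\label{eq:f}
f(c_0)=\ln2\qquad\text{and}\qquad c_0>3/4 .
\end{equation}

\begin{corollary}\label{cor:acyclic}
If $c<1$, then $\pr(G_n\text{ is a forest})\to e^{-f(c)}$.
\end{corollary}

\begin{proof}
The probability of having no cycle of length at most $K$ tends to $\exp(-\sum_{k\le K}\lambda_k)$. The probability of having a longer cycle is at most $\sum_{k>K}\lambda_k$. Let $K\to\infty$.
\end{proof}

\begin{lemma}\label{lem:trees}
Fix a tree $T$ and an integer $q$. With probability tending to $1$, at least $q$ components of $G_n$ are isomorphic to $T$.
\end{lemma}

\begin{proof}
Let $T$ have $v$ vertices and $\aut(T)$ automorphisms, and let $Y$ count these components. For $j=1,2$,
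\[
\ex(Y)_j=\frac{(n)_{jv}}{\aut(T)^j}\,p^{j(v-1)}(1-p)^{jvn+O(1)}
\sim\left(\frac{n\,c^{v-1}e^{-cv}}{\aut(T)}\right)^j .
\]
So $\ex Y\to\infty$ and $\mathrm{Var}\,Y=o((\ex Y)^2)$, and Chebyshev's inequality applies.
\end{proof}

Write $G\equiv_qH$ if $G$ and $H$ satisfy the same sentences of quantifier rank at most $q$. This relation has finitely many classes, and $G\equiv_qH$ if and only if Duplicator wins the $q$-round Ehrenfeucht--Fra\"iss\'e game on $G$ and $H$ \cite[Chapter 2]{ef}. The next lemma is a very special case of the analysis in \cite{lynch}, and we prove it directly by the usual argument.

\begin{lemma}\label{lem:forests}
For each sentence $\phi$ there is $\phi'\in\{\phi,\neg\phi\}$ such that $\pr(G_n\text{ is a forest and }G_n\models\phi')\to0$.
\end{lemma}

\begin{proof}
Let $q$ be the quantifier rank of $\phi$. Choose trees $T_1,\dots,T_s$ such that every tree is $\equiv_q$-equivalent to one of them. Call a graph \emph{rich} if, for each $i$, it has at least $q$ components isomorphic to $T_i$. By Lemma~\ref{lem:trees}, $G_n$ is rich with probability tending to $1$. It is therefore enough to show that Duplicator wins the $q$-round game on any two rich forests.

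She matches components as the game goes on. When Spoiler enters an unmatched component, she matches it with an equivalent unmatched component of the other forest. One is available, since fewer than $q$ have been used. Inside each matched pair she follows a winning strategy for that pair. As there are no edges between components, she wins.
\end{proof}

Our last tool is Kakeya's criterion \cite{kakeya}, in a form that allows unsorted terms and divergent series.

\begin{lemma}\label{lem:kakeya}
Let $a_1,a_2,\dots$ be positive numbers tending to $0$, with $a_i\le\sum_{j>i}a_j$ for all $i$. Then every real $t$ with $0\le t\le\sum_ia_i$ equals $\sum_{i\in A}a_i$ for some set of indices $A$.
\end{lemma}

\begin{proof}
Go through the terms in order, accepting a term whenever this keeps the running total at most $t$. Let $s\le t$ be the sum of the accepted terms, and suppose $s<t$. Then some term is rejected. Every rejected term exceeds $t-s$, so there is a last one, say $a_i$. If $s'$ is the running total before $a_i$, then $t<s'+a_i\le s'+\sum_{j>i}a_j=s$, a contradiction.
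\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

The proof has four independent parts.
\begin{itemize}
\item For $c>1$, sentences bounding the number of cycles of one large length give a dense subset of $[0,1]$ (Section~\ref{sec:super}).
\item For $c<c_0$, the graph is a forest with limiting probability greater than $1/2$, and this creates a gap (Section~\ref{sec:gap}).
\item For $c<1$, modifying a sentence on the event that the two shortest cycles have large total length places its limiting probability in a subinterval of $\Lc$ of fixed length (Section~\ref{sec:finite}).
\item For $c_0\le c\le1$, sentences forbidding a set of cycle lengths give a dense subset of $[1/2,1]$ (Section~\ref{sec:nogap}).
\end{itemize}
We use throughout that $p_c$ is additive on mutually exclusive sentences. In particular $p_c(\neg\phi)=1-p_c(\phi)$, so $\Lc$ is symmetric about $1/2$.

\subsection{No gap for $c>1$}\label{sec:super}

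Fix $k$, and let $Z$ be a Poisson variable with mean $\lambda_k$. By Lemma~\ref{lem:cycles}, the numbers $\pr(Z\le a)$ for $a=-1,0,1,\dots$ belong to $L_c$. They increase from $0$ to $1$ in steps of size at most $\pr(Z=\lfloor\lambda_k\rfloor)$, which is $O(\lambda_k^{-1/2})$ by Stirling's formula. Since $\lambda_k\to\infty$ as $k\to\infty$, we get $\Lc=[0,1]$.

\subsection{A gap for $c<c_0$}\label{sec:gap}

Let $\alpha=e^{-f(c)}$, so that $\alpha>1/2$ by \eqref{eq:f}. By Corollary~\ref{cor:acyclic} and Lemma~\ref{lem:forests}, every sentence $\phi$ satisfies $p_c(\phi)\le1-\alpha$ or $p_c(\neg\phi)\le1-\alpha$. Hence $(1-\alpha,\alpha)$ is a gap.

\subsection{Finitely many intervals for $c<1$}\label{sec:finite}

Again let $\alpha=e^{-f(c)}>0$. For $3\le i<j$, let $\psi_{i,j}$ be the sentence
\begin{center}
``there is exactly one $i$-cycle, exactly one $j$-cycle, and no other cycle of length at most $j$''.
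\end{center}
These sentences are mutually exclusive, because $\psi_{i,j}$ determines the lengths of the two shortest cycles. By Lemma~\ref{lem:cycles} we have $p_c(\psi_{i,j})=\lambda_i\lambda_j\exp(-\sum_{k\le j}\lambda_k)$, and so
\[
\alpha\,\frac{c^{i+j}}{4ij}\le p_c(\psi_{i,j})\le\frac{c^{i+j}}{4ij}.
\]
Call $i+j$ the \emph{level} of $\psi_{i,j}$. Since $ij\ge i+j$, a sentence of level $m$ has limiting probability at most $c^m/(4m)$. The sentences of level $m+1$ together have limiting probability at least
\[
\sum_{3\le i\le m/2}\frac{\alpha\,c^{m+1}}{4i(m+1-i)}
\ \ge\ \frac{c^m}{4m}\cdot\alpha c\sum_{3\le i\le m/2}\frac1i .
\]
The harmonic series diverges, so there is $M$ such that the right side is at least $c^m/(4m)$ for all $m\ge M$. List the sentences of level at least $M$ in order of level as $\psi_1,\psi_2,\dots$, and put
\[
a_i=p_c(\psi_i),\qquad \delta=\sum_ia_i\in(0,1].
\]
Each $a_i$ is at most the total of the next level, so $a_i\le\sum_{j>i}a_j$. By Lemma~\ref{lem:kakeya}, the subsums of $(a_i)$ fill $[0,\delta]$.

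Now take any sentence $\phi$, and let $\phi_N=\phi\wedge\neg\psi_1\wedge\dots\wedge\neg\psi_N$. The numbers $p_c(\phi_N)$ are non-increasing, and their limit $b$ satisfies $p_c(\phi)-\delta\le b\le p_c(\phi)$. For every set of indices $A$,
\[
p_c\Big(\phi_N\vee\bigvee_{i\in A,\ i\le N}\psi_i\Big)
=p_c(\phi_N)+\sum_{i\in A,\ i\le N}a_i
\ \xrightarrow[N\to\infty]{}\ b+\sum_{i\in A}a_i .
\]
Thus $p_c(\phi)\in[b,b+\delta]\subseteq\Lc$.

Every point of $L_c$ therefore lies in a connected component of $\Lc$ of length at least $\delta$. There are at most $1/\delta$ such components, and each is a closed interval. Their union is closed and contains $L_c$, so it equals $\Lc$.

\subsection{No gap for $c_0\le c\le1$}\label{sec:nogap}

Here $\lambda_k\to0$, and \eqref{eq:f} gives
\[
\frac{\lambda_{k+1}}{\lambda_k}=c\cdot\frac{k}{k+1}\ge\frac34\cdot\frac23=\frac12 .
\]
Hence $\sum_{j>k}\lambda_j\ge\lambda_k(\frac12+\frac14+\cdots)=\lambda_k$. Let $0\le t\le\ln2$. Since $f(c)\ge\ln2$, Lemma~\ref{lem:kakeya} provides a set of lengths $A$ with $\sum_{k\in A}\lambda_k=t$. By Lemma~\ref{lem:cycles}, the sentence ``$X_k=0$ for all $k\in A$ with $k\le N$'' has limiting probability
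\[
\exp\Big(-\sum_{k\in A,\ k\le N}\lambda_k\Big)\ \xrightarrow[N\to\infty]{}\ e^{-t}.
\]
So $[1/2,1]\subseteq\Lc$, and by symmetry $\Lc=[0,1]$. This completes the proof of Theorem~\ref{th:main}.\qed

\section{Proof of Theorem \ref{th:hyper}}\label{sec:hyper}

Fix $d\ge3$ and put $r=c/(d-2)!$. Only Lemmas~\ref{lem:cycles} and~\ref{lem:trees} involved a computation in the random graph, so we begin with their analogues.

\subsection{Cycles and trees in hypergraphs}

The \emph{incidence graph} $I(H)$ of a hypergraph $H$ is the bipartite graph joining each edge of $H$ to the $d$ vertices it contains. We call $H$ a tree or a forest if $I(H)$ is one. For $k\ge2$, a \emph{$k$-cycle} of $H$ is a cycle of length $2k$ in $I(H)$. Let $X_k$ count the $k$-cycles of $G_n^d$, and put $\lambda_k=r^k/(2k)$. The condition $X_k\ge a$ amounts to containing one of finitely many subhypergraphs, so ``$X_k=a$'' and ``$X_k\le a$'' are again FO sentences.

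\begin{lemma}\label{lem:hyper}
Lemmas~\ref{lem:cycles} and~\ref{lem:trees} hold for $G_n^d$, with cycle lengths starting at $2$.
\end{lemma}

\begin{proof}
We have $\ex X_k\le(n)_k\binom{n-2}{d-2}^kp^k/(2k)\le\lambda_k$. For the factorial moments, take a list of distinct cycles, $a_k$ of them of length $k$. Let $H$ be the hypergraph formed by their edges, with $v$ vertices and $\ell$ edges. The graph $I(H)$ has $v+\ell$ vertices and $d\ell$ edges, and each of its components contains a cycle. Hence $v\le(d-1)\ell$. The lists with strict inequality contribute $O(1/n)$. Equality means that each component of $I(H)$ has exactly one cycle; that is, the listed cycles lie in different components and the edges of each $k$-cycle cover exactly $k(d-1)$ vertices. These lists contribute
\[
\frac{(n)_v\,p^\ell}{\prod_k\big(2k\,(d-2)!^k\big)^{a_k}}\ \longrightarrow\ \prod_k\lambda_k^{a_k},
\]
and the method of moments applies.

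A tree $T$ with $\ell$ edges has $v=(d-1)\ell+1$ vertices. If $Y$ counts the components isomorphic to $T$, then for $j=1,2$,
\[
\ex(Y)_j=\frac{(n)_{jv}}{\aut(T)^j}\,p^{j\ell}(1-p)^{\binom nd-\binom{n-jv}{d}-j\ell}
\sim\left(\frac{n\,c^\ell e^{-cv/(d-1)!}}{\aut(T)}\right)^j .
\]
We finish with Chebyshev's inequality as before.
\end{proof}

\subsection{Intervals and gaps}

Now let $f(r)=\sum_{k\ge2}\lambda_k$, so that $e^{-f(r)}=e^{r/2}\sqrt{1-r}$ for $r\le1$. As in \eqref{eq:f}, we have $f(r_0)=\ln2$ and $r_0>3/4$. Corollary~\ref{cor:acyclic} and Lemma~\ref{lem:forests} follow from Lemma~\ref{lem:hyper} with unchanged proofs.

Section~\ref{sec:main} now applies word for word, with $r$ and $r_0$ in place of $c$ and $c_0$, and with sums of the $\lambda_k$ starting at $k=2$. The new cycle length matters in two places only. The sentences $\psi_{i,j}$, still taken for $3\le i<j$, also forbid $2$-cycles. And the bound $k/(k+1)\ge2/3$ of Section~\ref{sec:nogap} is needed for $k=2$, where it still holds. This proves Theorem~\ref{th:hyper}.\qed

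\section{Concluding remarks}

The proof also determines $\Lc$ in a range below $c_0$. For graphs, $\lambda_{k+1}/\lambda_k\ge3c/4\ge1/2$ as soon as $c\ge2/3$, and then the argument of Section~\ref{sec:nogap} works for every $t\in[0,f(c)]$. Together with Section~\ref{sec:gap}, this gives
\[
\Lc=\big[0,\,1-e^{-f(c)}\big]\cup\big[e^{-f(c)},\,1\big]\qquad\text{for }2/3\le c<c_0 .
\]
For small $c$ our method does not locate the endpoints of the intervals. The description of $\Lc$ by the fragment in \cite{lmn} remains the natural tool for that.

Sections~\ref{sec:super}, \ref{sec:finite} and~\ref{sec:nogap} use only a convergence law and the joint Poisson limit of the cycle counts. They therefore apply unchanged to the graphs with given degrees studied in \cite{lp}, where the limiting means are $\nu^k/(2k)$, whenever the parameter $\nu$ is positive.

\end{document}
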